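\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\WF}{WF}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\st}{\mathbf{S}}
\newcommand{\hSH}{\widehat{SH}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the stratifold description\\ of smooth cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Bunke, Kreck and Schick \cite{BKS} showed that bordism classes of stratifolds,
decorated with currents, form a multiplicative smooth extension $\hSH$ of
integral cohomology, and that all such extensions are uniquely isomorphic. For
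the first assertion they adapt the construction of smooth bordism in
\cite{BSSW}. For the second they use the method of \cite{BS}, which
approximates a classifying space by a tower of manifolds carrying compatible
universal classes. In this note we derive both assertions from one elementary
observation: a smooth class of degree $k$ is determined by its curvature, its
underlying class, and its restriction to any open set which carries the
homology in degree $k-1$.

Applied to the complement of a stratifold, this shows that pull-backs are well
defined, and no bordism with a current on it has to be pulled back. Applied to
a neighborhood of a skeleton, it gives uniqueness. The only universal object
we need is the sphere $S^k$, and the comparison map is additive and natural by
its definition. Like \cite{BKS}, we start from Kreck's description of ordinary
cohomology and the textbook calculus of currents. We assume no result about
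smooth extensions, except that differential characters are an example.

\section{The axioms and two elementary lemmas}

Manifolds are smooth, second countable and without boundary. Homology and
cohomology have integer coefficients unless others are shown. A form is called
\emph{integral} if it is closed and all its periods are integers. By the
universal coefficient theorem, this holds exactly when it represents the real
image of an integral class. The axioms of \cite{BKS} can therefore be stated
as follows.

\begin{definition}\label{def:ext}
A \emph{smooth extension} of $H^*$ is a contravariant functor $E^*$ from
manifolds to graded abelian groups, with natural homomorphisms
\[
R\colon E^k(X)\to\Omega^k_{cl}(X),\qquad I\colon E^k(X)\to H^k(X),\qquad
a\colon\Omega^{k-1}(X)\to E^k(X),
\]
such that
\begin{enumerate}
\item $R\circ a=d$;
\item $R(x)$ represents the real image of $I(x)$;
\item $I$ is onto, $\ker I=\im a$, and $\ker a$ consists of the integral forms.
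\end{enumerate}
It is \emph{multiplicative} if $E^*$ takes values in graded commutative rings,
$R$ and $I$ are ring maps, and $a(\omega)\cup x=a(\omega\wedge R(x))$.
\end{definition}

If $R(x)=0$ and $I(x)=0$, then $x=a(\theta)$ with $\theta$ closed. This gives
the observation mentioned above. Its proof uses naturality only for the
inclusion of an open set.

\begin{lemma}\label{lem:detect}
Let $U\subseteq X$ be open, with $H_{k-1}(U)\to H_{k-1}(X)$ onto. If
$x\in E^k(X)$ satisfies $R(x)=0$, $I(x)=0$ and $x|_U=0$, then $x=0$.
\end{lemma}

\begin{proof}
Write $x=a(\theta)$ with $\theta$ closed. Then $\theta|_U$ is integral, and
every period of $\theta$ is a period of $\theta|_U$.
\end{proof}

Triangulate $X$, and let $X_j$ be an open neighborhood of the $j$-skeleton
which deformation retracts onto it. Then $H^i(X_j)=0$ for $i>j$. The map
$H_i(X_j)\to H_i(X)$ is onto for $i\le j$ and bijective for $i<j$. For
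$k\ge1$ let $\sigma\in H^k(S^k)$ be the positive generator. We need the easy
half of Hopf's classification theorem.

\begin{lemma}\label{lem:hopf}
For $k\ge1$, each class in $H^k(X_k)$ equals $p^*\sigma$ for some smooth map
$p\colon X_k\to S^k$.
\end{lemma}

\begin{proof}
Represent the class by a simplicial cochain $u$ on the $k$-skeleton. Send the
$(k-1)$-skeleton to a point of $S^k$, and map each $k$-simplex $e$ with degree
$u(e)$. Compose with the retraction and approximate by a smooth map.
\end{proof}

\section{Stratifolds and their currents}

For stratifolds we refer to \cite{K}. A \emph{$k$-chain} $c=(\st,f)$ in an
$n$-manifold $X$ is a proper oriented morphism $f\colon\st\to X$, where $\st$
is a regular stratifold of dimension $n-k$ with empty stratum of codimension
one. It may have a collared boundary, and $f$ is then constant along the
collar lines. A chain without boundary is a \emph{$k$-cycle}, and $SH^k(X)$
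is the bordism group of $k$-cycles. We use two facts from \cite{K,KS}.
\begin{enumerate}
\item[(S1)] Given finitely many smooth maps to $X$, every cycle is bordant to
one which is transversal to them on all strata. If $c$ is transversal to
$g\colon Y\to X$, the fiber product is a cycle $g^*c$ in $Y$ of the same
degree.
\item[(S2)] These pull-backs and the cartesian product make $SH^*$ a homotopy
functor to graded rings, naturally isomorphic to $H^*$.
\end{enumerate}
In \cite{K} the manifold $X$ is oriented. Once one works with oriented maps,
the construction of the homotopy functor does not use this. The isomorphism
then extends to all $X$, because $X$ is homotopy equivalent to the oriented
manifold $T^*X$.

We identify $SH^*$ with $H^*$ so that a positive point of $S^k$ corresponds
to $\sigma$. This is possible: a point generates $SH^1(S^1)$, so we obtain
the case $k=1$ by multiplying the isomorphism by $(-1)^{\deg}$ if necessary.
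Products then give the same statement for $(S^1)^k$, and a map
$(S^1)^k\to S^k$ of degree one gives it for $S^k$.

A \emph{current} of degree $k$ is a continuous functional on
$\Omega_c^{n-k}(X;\Lambda_X)$, where $\Lambda_X$ is the orientation bundle. We
view currents as forms with distribution coefficients, so that $d$ and the
external product $\times$ extend the operations on forms. A chain $c=(\st,f)$
defines a current
\[
T(c)\colon\omega\longmapsto\int_M f^*\omega ,
\]
where $M$ is the top stratum. Indeed, near a singular point $f$ factors
through a local retraction onto the stratum of that point. So $df$ has rank at
most $\dim\st-2$ on a neighborhood $O$ of the singular set. As $f$ is proper,
compactly supported forms of degree at least $\dim\st-1$ pull back to
compactly supported forms on $M$. Thus the integral exists and Stokes' theorem
applies.

We fix signs so that chains behave like forms. Fiber products carry the pulled
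back normal orientation, and the conventions for boundaries and products are
those for which the theorems of Stokes and Fubini read
\[
dT(c)=T(\partial c),\qquad T(c\times c')=T(c)\times T(c').
\]
This takes the place of the explicit orientation sign in the product of
\cite{BKS}.

For a smooth map $g\colon Y\to X$ put
$N(g)=\{(g(y),\xi)\mid \xi\ne0,\ \xi\circ dg_y=0\}\subseteq T^*X$. We write
$\WF(u)$ for the wave front set of a current $u$, and recall the following.
\begin{enumerate}
\item[(C1)] The inclusion of forms into currents is an isomorphism on
cohomology \cite{dR}. Hence a current with smooth differential is the sum of a
form and an exact current.
\item[(C2)] If $\WF(u)\cap N(g)=\emptyset$, the pull-back $g^*u$ is defined by
continuous extension from forms \cite[Section 8.2]{H}. It is local, commutes
with $d$, and satisfies $\WF(g^*u)\subseteq g^*\WF(u)$. For any current $v$,
the pull-back $(g\times\id)^*(u\times v)$ is then defined and equals
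$g^*u\times v$. If $(gh)^*u$ is defined too, then so is $h^*g^*u$, and the two
agree.
\item[(C3)] An elliptic differential operator has a properly supported
pseudodifferential parametrix, and pseudodifferential operators do not enlarge
wave front sets \cite[Section 18.1]{H}.
\end{enumerate}
The next lemma contains all the analysis we need. It is standard, compare
\cite[Section 4.2]{BSSW}, and we include the proof.

\begin{lemma}\label{lem:wf}
\begin{enumerate}
\item If the cycle $c=(\st,f)$ is transversal to $g\colon Y\to X$, then
$g^*T(c)$ is defined and equals $T(g^*c)$.
\item For every current $\alpha$ there is a current $\beta$ with
$\WF(\beta)\subseteq\WF(\alpha)$ and $\WF(\alpha-d\beta)\subseteq\WF(d\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Choose $\rho\in C^\infty(M)$ equal to $0$ near the singular set and to $1$
outside $O$. Let $\delta_\Gamma$ be the current of integration over the graph
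$\Gamma\subseteq M\times X$ of $f|_M$. Then $T(c)$ is the fiber integral of
$\rho\,\delta_\Gamma$ over $M$, the projection being proper on the support.
So $\WF(T(c))\subseteq N(f|_M)$, and this set misses $N(g)$ by transversality.

The map $\id\times g$ is transversal to $\Gamma$. Hence it pulls
$\delta_\Gamma$ back to $\delta_{\Gamma'}$, where $\Gamma'=M\times_XY$ is the
top stratum of $g^*c$. Integration over $M$ commutes with pull-back along $g$
for forms, and so by continuity in our case. Thus $g^*T(c)$ is the fiber
integral of $\rho\,\delta_{\Gamma'}$. Where $\rho\ne1$, the differential $df$
has a kernel, and so has the differential of $\Gamma'\to Y$. We may therefore
omit $\rho$, and obtain $T(g^*c)$.

2. Choose a metric, with codifferential $\delta$, and a properly supported
parametrix $P$ of $d\delta+\delta d$. Since $d$ commutes with this Laplacian,
it commutes with $P$ up to a smoothing operator. Put $\beta=\delta P\alpha$.
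Modulo smooth forms,
$\alpha-d\beta\equiv\delta dP\alpha\equiv\delta Pd\alpha$. Now apply (C3).
\end{proof}

\section{The smooth groups and their induced maps}

The following definition is that of \cite{BKS}.

\begin{definition}
A \emph{smooth cycle} of degree $k$ is a pair $z=(c,\alpha)$ of a $k$-cycle
and a current of degree $k-1$ such that
\[
R(z):=T(c)-d\alpha
\]
is a smooth form. Sums and negatives are formed in each entry. We call $z$
\emph{null} if there is a chain $b$ with $\partial b=c$ and $\alpha-T(b)$
exact. The group $\hSH^k(X)$ is obtained by identifying smooth cycles whose
difference is null. We put
\[
R[z]=R(z),\qquad I[c,\alpha]=[c],\qquad a(\omega)=[\emptyset,-\omega].
\]
\end{definition}

The identification is an equivalence relation, because $T$ vanishes on
cylinders and is additive under gluing. The maps $R$ and $I$ are well defined,
because they vanish on null cycles. All these constructions commute with
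restriction to open subsets.

Call $z=(c,\alpha)$ \emph{admissible} for $g\colon Y\to X$ if $c$ is
transversal to $g$ and $\WF(\alpha)\cap N(g)=\emptyset$. This includes the
representatives used in \cite{BKS}, which are transversal and satisfy
$\WF(\alpha)\subseteq N(f|_M)$. By Lemma \ref{lem:wf}, an admissible $z$ gives
a smooth cycle
\begin{equation}\label{eq:pull}
g^*z:=(g^*c,g^*\alpha),\qquad\text{with}\quad R(g^*z)=g^*R(z).
\end{equation}
By the same lemma, we can always change $\alpha$ by an exact current so that
\begin{equation}\label{eq:reduced}
\WF(\alpha)\subseteq\WF(T(c)),
\end{equation}
and then $z$ is admissible for every map transversal to $c$. Moreover, if
$\partial b=c'-c$, then $[c,\alpha]=[c',\alpha+T(b)]$. So by (S1) each class
has a representative which is admissible for finitely many given maps.

\begin{proposition}\label{prop:axioms}
The groups $\hSH^k(X)$ satisfy conditions 1--3 of Definition \ref{def:ext}.
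\end{proposition}

\begin{proof}
Condition 1 is clear. For a cycle $c$ the current $T(c)$ is closed, so by (C1)
$c$ is part of a smooth cycle. Thus $I$ is onto.

Condition 2 says that the homomorphism $\tau\colon H^k(X)\to H^k(X;\bbR)$,
$[c]\mapsto[T(c)]$, is the coefficient map. By \eqref{eq:pull}, $\tau$ is
natural. For $k=0$ we check the claim on points. For $k\ge1$ the two maps
agree on $\sigma$, hence on $H^k(X_k)$ by Lemma \ref{lem:hopf}. They then
agree on $H^k(X)$, since $H^k(X;\bbR)\to H^k(X_k;\bbR)$ is injective.

Clearly $I\circ a=0$. If $c=\partial b$, then
$[c,\alpha]=[\emptyset,\alpha-T(b)]$. The current $\alpha-T(b)$ has smooth
differential, so this class lies in $\im a$ by (C1). Finally, $a(\omega)=0$
means that $-\omega-T(b)$ is exact for some $(k-1)$-cycle $b$. By our
description of $\tau$, this says that $\omega$ is integral.
\end{proof}

Lemma \ref{lem:detect} now applies to $\hSH$. We use it on the complement of
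a cycle, where a smooth class is simply a form. This point of view goes back
to Cheeger's description of differential characters by forms with
singularities \cite{C}.

\begin{proposition}\label{prop:functor}
The rule $g^*[z]:=[g^*z]$, for admissible $z$, is well defined and makes
$\hSH^*$ a functor for which $R$, $I$ and $a$ are natural.
\end{proposition}

\begin{proof}
A difference of admissible cycles is admissible. So for the first claim we
must show that $[g^*z]=0$ when $z=(c,\alpha)$ is admissible and null. The
class $[g^*z]$ is killed by $R$ and $I$, by \eqref{eq:pull} and (S2). This
settles degrees $k\le0$, where $I$ is injective. Let $k\ge1$. Replacing
$\alpha$ by $\alpha-d\beta$ as in Lemma \ref{lem:wf} changes $g^*\alpha$ by
the exact current $dg^*\beta$, so we may assume \eqref{eq:reduced}.

Let $U\subseteq X$ be the complement of the image of $c$. It is open by
properness. Over $U$ the cycle $c$ is empty and $\alpha$ is smooth, so
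$a(\alpha|_U)=-[z]|_U=0$. Thus $\alpha|_U$ is integral. Its pull-back to
$V=g^{-1}(U)$ is integral too, and therefore $[g^*z]|_V=0$.

The closed set $Y\setminus V$ is the image of $g^*c$, whose strata have
dimension at most $\dim Y-k$. By general position the pair $(Y,V)$ is
$(k-1)$-connected. Hence $H_{k-1}(V)\to H_{k-1}(Y)$ is onto, and Lemma
\ref{lem:detect} gives $[g^*z]=0$.

Given also $h\colon Z\to Y$, represent a class by a $z$ which is admissible
for $g$ and $gh$. Then $g^*c$ is transversal to $h$, so by (C2) $g^*z$ is
admissible for $h$, and $h^*g^*z=(gh)^*z$. Naturality of $R$, $I$ and $a$ is
read off from \eqref{eq:pull}.
\end{proof}

\section{The product}

Let $z=(c,\alpha)$ and $z'=(c',\alpha')$ be smooth cycles of degrees $k$ and
$l$ in $X$ and $X'$. Write $R,R'$ for their curvatures and $T,T'$ for
$T(c),T(c')$. The product of \cite{BKS}, which follows \cite{BSSW}, is
\begin{equation}\label{eq:prod}
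z\times z':=\bigl(c\times c',\ (-1)^kR\times\alpha'+\alpha\times T'\bigr).
\end{equation}
It is a smooth cycle, with curvature
\[
T\times T'-R\times(T'-R')-(T-R)\times T'=R\times R'.
\]

\begin{proposition}\label{prop:ring}
Formula \eqref{eq:prod} descends to classes. With
$x\cup y:=\Delta^*(x\times y)$, where $\Delta$ is the diagonal, $\hSH$ is a
multiplicative smooth extension.
\end{proposition}

\begin{proof}
Adding $(-1)^kd(\alpha\times\alpha')$ to the current in \eqref{eq:prod} gives
\begin{equation}\label{eq:prod2}
[z\times z']=\bigl[c\times c',\ \alpha\times R'+(-1)^kT\times\alpha'\bigr]
=(-1)^{kl}\,t^*[z'\times z],
\end{equation}
where $t$ exchanges the factors. If $z=(\partial b,T(b)+d\gamma)$ is null, then
$R=0$ and
\[
z\times z'=\bigl(\partial(b\times c'),\ T(b\times c')+d(\gamma\times T')\bigr)
\]
is null. By \eqref{eq:prod2} the same holds if $z'$ is null. Being biadditive,
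the product descends to classes, and \eqref{eq:prod2} is graded commutativity.
The point with zero current is a unit. Both bracketings of
$z\times z'\times z''$ have the current
\[
(-1)^{k+l}R\times R'\times\alpha''+(-1)^kR\times\alpha'\times T''
+\alpha\times T'\times T'',
\]
so the product is associative. If $z$ is admissible for $g$, then by (C2)
$z\times z'$ is admissible for $g\times\id$, with pull-back $g^*z\times z'$.
So the product is natural in the first variable, and by \eqref{eq:prod2} in
the second.

It follows that $\cup$ is a natural graded commutative ring structure. We have
seen that $R$ is multiplicative, and $I$ is so by (S2). Putting
$z=(\emptyset,-\omega)$ in \eqref{eq:prod2} gives
$a(\omega)\times[z']=a(\omega\times R')$, and $\Delta^*$ turns this into the
last axiom.
\end{proof}

\section{Comparison with other smooth extensions}

We can now prove the main theorem of \cite{BKS}.

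\begin{theorem}\label{thm:main}
The functor $\hSH$ is a multiplicative smooth extension of integral
cohomology. Between any two smooth extensions $E$ and $E'$ there is exactly
one natural transformation $\Phi\colon E\to E'$ commuting with $R$, $I$ and
$a$. It is an isomorphism of graded groups, and of rings if both extensions
are multiplicative.

In particular, a smooth extension has only one multiplicative structure, and
$\hSH$ is uniquely and multiplicatively isomorphic to the differential
characters of Cheeger and Simons \cite{CS}.
\end{theorem}

Uniqueness was first proved by Simons and Sullivan \cite{SS}, for axioms which
also prescribe an isomorphism $\ker R\cong H^{*-1}(-;\bbR/\bbZ)$. Their proof
uses embedded pseudomanifolds and thickened skeleta of Eilenberg--MacLane
spaces. B\"ar and Becker \cite{BB} gave another proof for such axioms, based
on a calculus of geometric chains. We need none of these tools, nor the towers
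of \cite{BS}, but we take an idea from each of the three papers. Testing a
class on open sets where it becomes a form is from \cite{SS}. Formula
\eqref{eq:sphere} below is that of \cite{BS}, with a sphere in place of the
tower. The use of the K\"unneth splitting for products is from \cite{BB}.

\begin{proof}
The first sentence is Propositions \ref{prop:axioms}, \ref{prop:functor} and
\ref{prop:ring}. We write $R$ and $I$ for the maps of both $E$ and $E'$, and
$a$, $a'$ for the two actions of forms. In degrees $k\le0$ the maps $I$ are
bijective and determine $R$, which defines $\Phi$ uniquely. Fix $k\ge1$.

\smallskip\noindent\emph{The graph of $\Phi$.}
Call $x\in E^k(X)$ and $x'\in E'^k(X)$ \emph{compatible} if $R(x)=R(x')$ and
$I(x)=I(x')$. Every $x$ has a compatible partner: take any $x'$ lifting
$I(x)$, write $R(x)-R(x')=d\eta$, and add $a'(\eta)$ to $x'$.

A \emph{test} is a smooth map $h\colon Y\to X$, where $Y$ has the homotopy
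type of a CW complex of dimension less than $k$. Since $H^k(Y)=0$, for a
compatible pair we have
\[
h^*x=a(\omega),\qquad h^*x'=a'(\omega').
\]
The form $\omega-\omega'$ is closed, and is unique up to integral forms. We
say that the pair \emph{passes} the test if $\omega-\omega'$ is integral. This
depends only on the homotopy class of $h$. Indeed, a smooth homotopy
$\bbR\times Y\to X$ is itself a test, and a closed form on $\bbR\times Y$ has
the same periods on all slices $\{t\}\times Y$.

Write $x\sim x'$ if the pair is compatible and passes every test. This
relation is preserved by sums, differences and pull-backs, and
$a(\omega)\sim a'(\omega)$ for every form $\omega$. We claim that each $x$ is
related to exactly one $x'$.

If $0\sim x'$, the test $X_{k-1}\subseteq X$ shows that $x'$ vanishes on
$X_{k-1}$, and $x'=0$ by Lemma \ref{lem:detect}. So there is at most one.

To find one, we begin with the sphere. Choose a compatible pair $s,s'$ on
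$S^k$ with $I(s)=\sigma$ which passes the test given by a base point. For
$k\ge2$ any compatible pair will do, and for $k=1$ we add to $s'$ the image
under $a'$ of a suitable constant. By cellular approximation, every test to
$S^k$ is homotopic to the constant map at the base point. Hence $s\sim s'$.

Now let $x\in E^k(X)$. By Lemma \ref{lem:hopf} there are a smooth map
$p\colon X_k\to S^k$ and a form $\omega$ with
\begin{equation}\label{eq:sphere}
x|_{X_k}=p^*s+a(\omega)\ \sim\ p^*s'+a'(\omega)=:y' .
\end{equation}
Choose $x'$ compatible with $x$. Then $y'-x'|_{X_k}=a'(\theta)$ for a closed
form $\theta$. The restriction $H^{k-1}(X;\bbR)\to H^{k-1}(X_k;\bbR)$ is
bijective, so after changing $\theta$ by an exact form we may assume that it
is the restriction of a closed form $\tilde\theta$ on $X$. Replace $x'$ by
$x'+a'(\tilde\theta)$. It is still compatible with $x$, and now
$x|_{X_k}\sim x'|_{X_k}$. By cellular approximation every test to $X$ is
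homotopic to a test to $X_k$. Hence $x\sim x'$, and the claim is proved.

Thus $\sim$ is the graph of a natural homomorphism $\Phi$ commuting with $R$,
$I$ and $a$. Exchanging $E$ and $E'$ gives its inverse. If $\Psi$ is any
natural transformation commuting with $R$, $I$ and $a$, then $h^*x=a(\omega)$
implies $h^*\Psi(x)=a'(\omega)$. So $x\sim\Psi(x)$, and $\Psi=\Phi$.

\smallskip\noindent\emph{Products.}
Let $E$ and $E'$ be multiplicative. Since $I$ is injective in degree zero,
$\Phi(1)=1$. The expression
\[
B(x,y)=\Phi(x\cup y)-\Phi(x)\cup\Phi(y)
\]
is natural, and is killed by $R$ and $I$. It vanishes if $x=a(\omega)$, since
both terms then equal $a'(\omega\wedge R(y))$. By graded commutativity it also
vanishes if $y\in\im a$.

For $x\in E^k(X)$ and $y\in E^l(X)$ we can therefore write
\[
B(\pr_1^*x,\pr_2^*y)=a'(\theta),
\]
where $\theta$ is a closed form on $X\times X$ which is integral on
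$X_{k-1}\times X$ and on $X\times X_{l-1}$. The K\"unneth sequence splits and
its Tor term is a torsion group. So $H_{k+l-1}(X\times X)$ is generated by
torsion classes and cross products $u\times v$. The periods of $\theta$ on
torsion classes are zero. For a cross product, either $\deg u<k$ or
$\deg v<l$, so it comes from $X_{k-1}\times X$ or from $X\times X_{l-1}$.
Hence $\theta$ is integral and $a'(\theta)=0$. Pulling back along the diagonal
gives $B(x,y)=0$.

\smallskip
For two multiplicative structures on one extension we have $\Phi=\id$, so they
coincide. The last assertion follows because differential characters form a
multiplicative smooth extension \cite[Section 1]{CS}.
\end{proof}

The additional axiom of Simons and Sullivan is a consequence.

\begin{proposition}
For every smooth extension $E$, and in particular for $\hSH$, the kernel of
$R\colon E^k(X)\to\Omega^k_{cl}(X)$ is naturally isomorphic to
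$H^{k-1}(X;\bbR/\bbZ)$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:main} we may work with differential characters. By
definition, those with zero curvature are the homomorphisms
$H_{k-1}(X)\to\bbR/\bbZ$. These form $H^{k-1}(X;\bbR/\bbZ)$, since $\bbR/\bbZ$
is divisible.
\end{proof}

\end{document}
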